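\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Sharp limits on $\mathcal{PT}$-symmetry breaking and energy transfer\\ in the dark matter--gravitational wave interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter in the form of a Bose-Einstein condensate has been proposed to absorb gravitational waves and to turn their energy into structures, through an instability that breaks $\mathcal{PT}$ symmetry. Previous treatments of this transfer expand in the wave amplitude. Here, we place a relativistic, self-interacting condensate in an exact plane wave of arbitrary amplitude, profile and polarization. We prove that, once the uniform compression is scaled out, the excitation energy of any solution of the nonlinear field equation grows at most by the factor $(\sqrt{u_c}+\sqrt u)/(\sqrt{u_c}-\sqrt u)$, where $u$ is the retarded time and $u_c$ the focusing time. This factor is attained. The $\mathcal{PT}$-broken band predicted by the linearized metric is destroyed by the gravity of the wave itself: a monochromatic wave of strain $h$ amplifies a Bogoliubov mode by a fraction of order $h^{1/3}$ at most. A weak absorption survives, and we obtain it for all frequencies and sound speeds.
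\end{abstract}
\maketitle

{\it Introduction.}
A complex scalar field with a repulsive self-interaction is one of the simplest models of dark matter (DM). Coupled to gravity through the Klein-Gordon-Einstein (KGE) equations, it describes boson stars \cite{colpi} and galactic halos made of a Bose-Einstein condensate (BEC) \cite{review}. The uniform condensate breaks the $U(1)$ symmetry and carries a gapless Goldstone (Bogoliubov) mode and a gapped Higgs mode \cite{fagnocchi}. Self-gravity makes the former unstable at long wavelengths. This Jeans instability was found by Khlopov, Malomed and Zeldovich \cite{khlopov}. It was later analyzed in Newtonian gravity by Chavanis \cite{chavanis}, and in general relativity, on a flat background with the Jeans swindle, by Su\'arez and Chavanis \cite{suarez}.

The detection of gravitational waves (GWs) \cite{ligo} has made it important to know how much energy they lose to matter \cite{baym}. Bastos and Ter\c cas \cite{bastos} argued that waves longer than the Jeans length hybridize with the Bogoliubov mode and break the parity-time ($\mathcal{PT}$) symmetry \cite{bender} of the system, so that the wave decays while DM structures grow. Response theory for nonrelativistic condensates points to a much weaker effect. Cetoli and Pethick \cite{cetoli} showed that a GW cannot create a single phonon in a uniform BEC, and computed the two-phonon absorption in the long-wavelength limit. Akant {\it et al.} \cite{akant} found negligible losses in a halo, and Gr\"afe {\it et al.} \cite{grafe} bounded the transfer at first order in the strain. On the other hand, a periodic wave can excite phonons resonantly \cite{sabin,robbins}, and exponential parametric growth has been predicted in several media with subluminal modes \cite{creminelli19,brandenberger}. These studies all treat the wave as a small perturbation, so they leave open whether a strong or long-lasting wave can drive a runaway. For free fields, exact plane waves are known to create no particles \cite{gibbons,garriga}.

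In this work, we answer this question for a relativistic BEC in a plane wave. We first solve the linearized KGE equations on an exact static background and find that the hybrid mode of Ref.~\cite{bastos} does not exist. We then treat the condensate as a test field in an exact wave. Our main result, Eq.~\eqref{main}, is a sharp bound on the growth of excitations, valid without expanding in either the wave or the field. We next reduce the fluctuations exactly to a two-level $\mathcal{PT}$-symmetric system and show that the apparent exponential instability saturates at order $h^{1/3}$, Eqs.~\eqref{third} and \eqref{airy}. Finally, we derive the relativistic absorption coefficient, Eq.~\eqref{Gamma}, and bound it both in the ground state and in the presence of incoherent excitations.

{\it Minimally coupled theory.}
We set $\hbar=c=1$, use the signature $(-,+,+,+)$, and start from
\begin{align}
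\mathcal S&=\int d^4x\sqrt{-g}\left[\frac{R-2\Lambda}{16\pi G}+\mathcal L_\varphi\right],\nonumber\\
\mathcal L_\varphi&=-g^{\mu\nu}\partial_\mu\varphi^*\partial_\nu\varphi-m^2|\varphi|^2-\frac\lambda2|\varphi|^4,
\end{align}
with $\lambda>0$. The field obeys
\begin{equation}
\square_g\varphi=(m^2+\lambda|\varphi|^2)\varphi
\label{KG}
\end{equation}
and has stress tensor $T_{\mu\nu}=2\,{\rm Re}(\partial_\mu\varphi^*\partial_\nu\varphi)+g_{\mu\nu}\mathcal L_\varphi$. The condensate at rest is $\varphi=\sqrt{n_0}\,e^{-i\mu t}$, where
\begin{equation}
\mu^2=m^2+\Delta,\qquad \Delta=\lambda n_0 .
\end{equation}
In flat spacetime, its modes of wave number $q$ satisfy \cite{fagnocchi}
\begin{equation}
(\omega^2-q^2)(\omega^2-q^2-2\Delta)=4\mu^2\omega^2 .
\label{flat}
\end{equation}
The sound speed is given by $c_s^2=\Delta/(2\mu^2+\Delta)$. We define the healing length as $\xi=\sqrt{2/\Delta}$, which tends to $1/mc_s$ in the nonrelativistic limit.

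{\it Perturbative analysis.}
We begin at first order in the perturbations, with self-gravity included. Flat spacetime filled with a condensate does not solve Einstein's equations. We therefore expand about the Einstein static universe, with spatial curvature $\mathcal K=4\pi G(\rho+P)=8\pi G\mu^2n_0$ and $\Lambda=3\mathcal K-8\pi G\rho$, where $\rho$ and $P$ are the energy density and pressure. We use the standard perturbation equations \cite{mfb,barrow} for the harmonics $\ell\ge2$ of the three-sphere, which contain all the GWs.

The tracefree part of $T^i{}_j$ is quadratic in spatial gradients and vanishes at first order. As for a perfect fluid \cite{barrow}, the tensor modes are then free and undamped, with $\omega^2=\ell(\ell+2)\mathcal K$ (see also Ref.~\cite{modrekiladze}). There are no vector modes, because the momentum density is a gradient.

For the scalar modes we write $ds^2=-(1+2\Phi)dt^2+(1-2\Phi)dl^2$ and $\varphi=\sqrt{n_0}\,e^{-i\mu t}(1+X+iY)$, with $-\nabla^2=q^2=\ell(\ell+2)\mathcal K$. The energy and momentum constraints are
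\begin{equation}
(4\mathcal K-q^2)\Phi=\mathcal K\Big(2X-\frac{\dot Y}{\mu}\Big),\qquad \dot\Phi=-\frac{\mathcal K}{\mu}Y,
\label{constraints}
\end{equation}
and the real part of Eq.~\eqref{KG} is
\begin{equation}
\ddot X+(q^2+2\Delta)X+2\mu\dot Y+2\mu^2\Phi=0 .
\label{realKG}
\end{equation}
Its imaginary part, $\ddot Y+q^2Y=2\mu\dot X-4\mu\dot\Phi$, and the pressure equation, $\ddot\Phi=-\mathcal K\dot Y/\mu$, both follow from Eq.~\eqref{constraints}. The constraints give $2\mathcal KX=-\ddot\Phi-(q^2-4\mathcal K)\Phi$. Eliminating $X$ and $Y$ from Eq.~\eqref{realKG}, we obtain
\begin{equation}
(\omega^2-q^2+4\mathcal K)(\omega^2-q^2-2\Delta)=4\mu^2(\omega^2+\mathcal K).
\label{disp}
\end{equation}
At $\omega^2=q^2+2\Delta$ the left side is smaller than the right side. The two roots $\omega^2$ are therefore real, and the upper one is positive. The lower one is negative exactly when $q<q_J$, where
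\begin{equation}
q_J^2=2\mathcal K-\Delta+\sqrt{(\Delta+2\mathcal K)^2+4\mu^2\mathcal K}.
\end{equation}
For $q^2\ll\Delta$ the lower root is $c_s^2(q^2-3\mathcal K)-\mathcal K$, the known fluid result \cite{barrow}.

Thus the only instability is the nonoscillating Jeans mode, and it takes no energy from GWs. The oscillating hybrid mode of Ref.~\cite{bastos} arises when $h_{00}$ is evolved as an independent wave. Equation \eqref{constraints} shows that this potential is fixed by the matter variables. Any transfer of energy from a GW to the uniform condensate must be nonlinear.

{\it Condensate in an exact wave.}
From now on $\Lambda=0$ and the condensate is a test field. With $u=t-z$ and $v=t+z$, a general plane wave has the metric
\begin{equation}
ds^2=-du\,dv+A(u)\gamma_{ij}(u)dx^idx^j,\quad \det\gamma=1,
\end{equation}
where $i,j=1,2$. Ahead of the wave ($u\le0$), $A=1$ and $\gamma$ is constant. We take $\gamma$ and $A'$ continuous and piecewise smooth, which allows impulsive waves. A prime denotes $d/du$.

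Let $\pm\sigma$, with $\sigma\ge0$, be the eigenvalues of the shear $\frac12\gamma^{-1}\gamma'$, and let $p=-A'/2A$. The only Ricci component is $R_{uu}=2(p'-p^2-\sigma^2)$. We assume the null energy condition,
\begin{equation}
p'\ge p^2+\sigma^2,\qquad p(0)=0,
\label{ray}
\end{equation}
with equality for a vacuum wave. It follows that $A'\le0$. Unless spacetime is flat, $p$ becomes positive and $A$ vanishes at a finite focusing time $u_c$ \cite{penrose}. Integrating $(-1/p)'\ge1$ from $u$ to $u_c$ gives
\begin{equation}
p(u)\le\frac1{u_c-u}.
\label{pbound}
\end{equation}

The wave operator is $\square_g=-4\partial_u\partial_v+4p\,\partial_v+A^{-1}\gamma^{ij}\partial_i\partial_j$. Substitution shows that
\begin{equation}
\varphi_0=\sqrt{\frac{n_0}{A}}\exp\left[-\frac{i\mu}2\Big(v+\int_0^u\frac BA\,du\Big)\right],
\end{equation}
with $B=(m^2A+\Delta)/\mu^2$, solves Eq.~\eqref{KG} exactly. This is the interacting version of the free mode of Ref.~\cite{garriga}. It describes a condensate that is at rest for $u\le0$ and is then uniformly compressed. Writing a general field as $\varphi=\varphi_0\psi$, we find without approximation
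\begin{multline}
-4A\psi_{uv}+2i\mu(A\psi_u+B\psi_v)+\gamma^{ij}\psi_{ij}\\
=\Delta(|\psi|^2-1)\psi,
\label{psi}
\end{multline}
where subscripts on $\psi$ denote derivatives. Structures are measured by the density contrast $\delta=|\psi|^2-1$.

{\it Nonlinear bound on the energy transfer.}
Let $\psi$ be any classical solution of Eq.~\eqref{psi} that is periodic in $v$ and $x^i$, and let $\langle\cdot\rangle$ denote the cell average at fixed $u$. For localized disturbances the average is replaced by an integral. We define
\begin{equation}
\mathcal E(u)=\Big\langle 4B|\psi_v|^2+\gamma^{ij}\psi_i^*\psi_j+\frac\Delta2\,\delta^2\Big\rangle .
\end{equation}
Ahead of the wave, $n_0\mathcal E$ is the excitation energy (at fixed chemical potential) that crosses the wavefront per unit volume swept. Inside the wave, the normalization of $\mathcal E$ scales out the uniform compression. In both regions $\langle\delta^2\rangle\le2\mathcal E/\Delta$.

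We multiply Eq.~\eqref{psi} by $(A\psi_u+B\psi_v)^*$, take twice the real part, and average. The term proportional to $2i\mu$ drops out, as do all total derivatives in $v$ and $x^i$. After division by $A$, what remains is
\begin{equation}
4B\langle|\psi_v|^2\rangle'+\gamma^{ij}\langle\psi_i^*\psi_j\rangle'+\frac\Delta2\langle\delta^2\rangle'=0 .
\end{equation}
Since $B'\le0$, and $(\gamma^{-1})'\le2\sigma\gamma^{-1}$ as quadratic forms,
\begin{equation}
\mathcal E'=4B'\langle|\psi_v|^2\rangle+(\gamma^{ij})'\langle\psi_i^*\psi_j\rangle\le2\sigma\mathcal E .
\end{equation}
Hence $\mathcal E(u)\le e^{2S}\mathcal E(0)$, where $S(u)=\int_0^u\sigma\,du$.

On its own, this estimate would allow exponential growth. However, Einstein's equations limit the accumulated shear $S$. Consider $\Theta=\sinh^2S/u$, which vanishes as $u\to0$. Using $2ab\le a^2+b^2$,
\begin{align}
\Theta'&=2\sigma\frac{\sinh S\cosh S}{u}-\frac{\sinh^2S}{u^2}\nonumber\\
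&\le\sigma^2+\frac{\sinh^2S\,(\cosh^2S-1)}{u^2}=\sigma^2+\Theta^2 .
\end{align}
Subtracting Eq.~\eqref{ray} gives $(\Theta-p)'\le(\Theta+p)(\Theta-p)$, so $\Theta\le p$ by Gr\"onwall's inequality. With Eq.~\eqref{pbound}, this yields $\sinh^2S\le u/(u_c-u)$, that is,
\begin{equation}
\tanh S(u)\le\sqrt{u/u_c}.
\end{equation}
We conclude that for every plane wave obeying Eq.~\eqref{ray}, every solution $\psi$, and all $0\le u<u_c$,
\begin{equation}
\frac\Delta2\langle\delta^2\rangle\le\mathcal E(u)\le\frac{\sqrt{u_c}+\sqrt u}{\sqrt{u_c}-\sqrt u}\;\mathcal E(0).
\label{main}
\end{equation}
The factor is independent of the mass, the coupling and the size of the disturbance, and it depends on the wave only through $u_c$. Halfway to the focus, for instance, no waveform can give a gain above $3+2\sqrt2$, however many resonant cycles it contains.

The factor is optimal for every value of $u/u_c$. Given $0<u_*<u_c$, set $\alpha=(u_*u_c)^{-1/2}$ and
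\begin{equation}
A\gamma={\rm diag}\left[(1-\alpha u)^2,(1+\alpha u)^2\right],\quad 0\le u\le u_* .
\end{equation}
For $u>u_*$, keep $\gamma$ constant and continue $\sqrt A$ linearly. On the first interval $\sigma=\alpha/(1-\alpha^2u^2)$ and $p=\alpha u\sigma$, so Eq.~\eqref{ray} is an equality throughout. The spacetime is a pair of impulsive vacuum waves, and it focuses at $u_*+1/p(u_*)=u_c$. The drifting condensate
\begin{equation}
\psi=\exp\Big(ikx^1-i\int_0^u\frac{k^2\gamma^{11}}{2\mu A}\,du\Big)
\end{equation}
solves Eq.~\eqref{psi} with $\mathcal E=k^2\gamma^{11}$. Its gain at $u_*$ is $(1+\alpha u_*)/(1-\alpha u_*)$, which is the factor in Eq.~\eqref{main}.

{\it $\mathcal{PT}$ symmetry of the fluctuations.}
We now linearize in the field while keeping the wave exact. Set $\psi=1+a(u)e^{i\zeta}+b^*(u)e^{-i\zeta}$, with $\zeta=k_ix^i-\mu sv/2$ and $\bm k\ne0$, and let $K=\gamma^{ij}k_ik_j$. Equation \eqref{psi} becomes
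\begin{align}
2i\mu A(1+s)a'&=(K+\Delta-\mu^2Bs)a+\Delta b,\nonumber\\
-2i\mu A(1-s)b'&=(K+\Delta+\mu^2Bs)b+\Delta a .
\end{align}
These equations conserve the Bogoliubov norm $(1+s)|a|^2-(1-s)|b|^2$. We introduce
\begin{gather}
w=1-s^2,\quad D=K+\Delta+\mu^2Bs^2,\quad W=\Delta\sqrt{|w|},\nonumber\\
E=\sqrt{D^2-\Delta^2w},\qquad \nu=\frac{E}{\mu|w|A}.
\end{gather}
For $|s|<1$, the vector $\chi=(\sqrt{1+s}\,a,\sqrt{1-s}\,b)$ obeys, after removal of a common phase,
\begin{equation}
i\chi'=\frac1{2\mu wA}\begin{pmatrix}D&W\\-W&-D\end{pmatrix}\chi .
\label{dimer}
\end{equation}
In terms of the Pauli matrices $\tau_i$, the matrix is unitarily equivalent to $D\tau_x+iW\tau_z$. This is the $\mathcal{PT}$-symmetric dimer, with $\mathcal P=\tau_x$ and $\mathcal T$ complex conjugation. Its gain and loss $W\propto\lambda n_0$ require both the interaction and the broken $U(1)$ symmetry. Since $D>W$, the instantaneous eigenfrequencies $\pm\nu/2$ are always real.

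For $|s|>1$ the norm is definite. The same rescaling gives a Hermitian two-level system with diagonal entries $\mp D$, coupling $W$ and level splitting $\nu$, in which no amplification is possible.

To identify the modes, note that $\mu s=\omega-q_z$ in flat spacetime. Equation \eqref{flat} then reads $(2\mu s\omega-D)^2-\Delta^2=4\mu^2\omega^2$, with roots $\omega=(\pm E-sD)/2\mu w$. For $|s|<1$ the roots have opposite signs and describe two Goldstone quanta of total energy $\nu$. For $s>1$ they describe a Goldstone and a Higgs quantum whose energies differ by $\nu$. In both cases the lower energy is
\begin{equation}
\omega_<=\frac{D^2-\Delta^2}{2\mu(E+|s|D)}.
\label{lower}
\end{equation}

For $|s|<1$, put $\tanh2\vartheta=W/D$ and $\phi=\int_0^u\nu\,du$. As usual in particle creation \cite{zeldovich}, we expand $\chi$ in the instantaneous eigenvectors $(\cosh\vartheta,-\sinh\vartheta)$ and $(-\sinh\vartheta,\cosh\vartheta)$, with coefficients $c_\pm e^{\mp i\phi/2}$. This gives
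\begin{equation}
c_\pm'=\vartheta'e^{\pm i\phi}c_\mp,\qquad \vartheta'=-\frac{WD'}{2E^2}.
\label{cpm}
\end{equation}
We take $c_+(0)=1$ and $c_-(0)=0$, so that $|c_+|^2-|c_-|^2=1$. The number of pairs created from the ground state is $|c_-|^2$, and the largest gain of a normalized classical amplitude is $|c_+|+|c_-|$.

Consider now a monochromatic wave of any polarization, $\gamma=\exp[h(e_1\cos\Omega u+e_2\sin\Omega u)]$ for $u\ge0$. Here $e_{1,2}$ are fixed symmetric tracefree matrices, not both zero, and $h\to0$. Then $K=k^2-hK_1\cos y+O(h^2)$, with $y=\Omega u-y_0$ and constants $K_1\ge0$ and $y_0$. In the linearized metric one sets $A=1$, and Eq.~\eqref{dimer} is periodic. Standard parametric resonance \cite{landau} then gives the modes with $\nu=\Omega$ a complex-conjugate pair of quasifrequencies. Their imaginary parts are $\pm\kappa+O(h^2)$, where
\begin{equation}
\kappa=\frac{h\Omega K_1W}{4E^2}
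\end{equation}
and $E$ is evaluated at $h=0$. In this approximation $\mathcal{PT}$ symmetry is broken for every $\Omega$. We now show that the growth $e^{\kappa u}$ does not occur in the exact vacuum wave.

Fix a mode with $|s|<1$. The estimates below are uniform in $u<u_c$ and on compact sets of modes. In vacuum $(\sqrt A)''=-\sigma^2\sqrt A$, where $\sigma^2=O(h^2)$ is periodic and its mean $\bar\sigma^2$ is of exact order $h^2$. After the first period, Eq.~\eqref{ray} gives $p\ge\bar\sigma^2u/2$. Equation \eqref{pbound} then implies $u_c=O(1/h)$, so that $A'=O(h)$ and $A''=O(h^2)$. Consequently
\begin{equation}
\vartheta'=\sum_{j=-1}^{1}r_j(u)e^{ijy}+O(h^2),
\label{harm}
\end{equation}
with $r_j=O(h)$, $r_j'=O(h^2)$ and $|r_1(0)|=\kappa$. In particular, $V=\int_0^{u_c}|\vartheta'|\,du$ stays bounded as $h\to0$.

The ratio $Z=c_-/c_+$ obeys $Z'=\vartheta'(e^{-i\phi}-Z^2e^{i\phi})$. Therefore
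\begin{equation}
|Z-I|\le V\sup_{[0,u]}|Z|^2,\qquad I=\int_0^u\vartheta'e^{-i\phi}du .
\end{equation}
If $4V\sup|I|<1$, continuity gives $\sup|Z|\le2\sup|I|$, and so $Z=I+O(\sup|I|^2)$. It remains to estimate $I$, to which the remainder in Eq.~\eqref{harm} contributes $O(h)$.

Let $\nu_0$ be $\nu$ with $K$ replaced by $k^2$. Then $\mu w\nu_0$ is the geometric mean of $(D\pm W)/A$. These are affine functions of $1/A$ with positive slopes $k^2+\Delta(1+s^2)\pm W$. By the inequality of arithmetic and geometric means, the derivative of $\mu w\nu_0$ with respect to $1/A$ is at least the geometric mean of the slopes. Since $(1/A)'=2p/A$, the frequency $\nu_0$ is monotone, and after the first period
\begin{equation}
\nu_0'\ge C h^2u,\qquad C>0 .
\label{chirp}
\end{equation}
Choose $A_1<1$, independent of $h$, such that $\nu_0\ge2\Omega$ for $A\le A_1$. In that late region, $1/(\nu-j\Omega)=A/(E/\mu w-j\Omega A)$ is bounded and has derivative $O(h)$. One integration by parts shows that the region contributes $O(h)$ to $I$.

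For $A\ge A_1$, the difference $\nu-\nu_0$ is $h\cos y$ times a smooth function of $A$, up to $O(h^2)$. Integration by parts gives $\phi=\int\nu_0\,du+O(h)$. With a further error $O(h)$, the three terms of $I$ therefore have the monotone phase derivatives $j\Omega-\nu_0$. An interval on which $|\nu_0-j\Omega|\ge\eta$ contributes $O(h/\eta)$, again by parts. The terms $j=0,-1$ are thus $O(h)$. For $j=1$, Eq.~\eqref{chirp} shows that the interval where $|\nu_0-\Omega|<\eta$ has length $O(1+\sqrt\eta/h)$, so it contributes $O(h+\sqrt\eta)$. Choosing $\eta=\Omega h^{2/3}$, we obtain
\begin{equation}
\sup_{0\le u<u_c}|c_-(u)|=O(h^{1/3}).
\label{third}
\end{equation}

The exponent is exact. Take a resonant mode, $\nu_0(0)=\Omega$, and split $I$ at $\Omega u=Mh^{-2/3}$. By the estimates above, the later part is $O(h^{1/3}/M^2)+O(h)$. In the earlier part $r_1=r_1(0)+O(h^{4/3})$ and $1/A=1+\bar\sigma^2u^2+O(h^{4/3})$. Hence $\phi-\Omega u=\nu_2\bar\sigma^2u^3/3+O(h^{2/3})$, where
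\begin{equation}
\nu_2=\frac{d\nu_0}{d(1/A)}\Big|_{A=1}=\Omega\Big(1-\frac{m^2s^2D}{E^2}\Big)>0 .
\end{equation}
We let $h\to0$ and then $M\to\infty$. For $h^{-2/3}\ll\Omega u<\Omega u_c$, the result is
\begin{equation}
|c_-|=\frac{C_0\,\kappa}{(\nu_2\bar\sigma^2)^{1/3}}+o(h^{1/3}),
\label{airy}
\end{equation}
with $C_0=|\int_0^\infty e^{-it^3/3}dt|\simeq1.288$. For circular polarization ($e_1=\tau_z$, $e_2=\tau_x$) and a phonon with $s=0$ and $k\xi\ll1$, one has $\kappa\simeq h\Omega/8$ and $\bar\sigma\simeq h\Omega/2$, so that $|c_-|\simeq0.26\,h^{1/3}$.

Physically, the gravity of the wave compresses the condensate and raises the phonon frequency. The resonance is lost after about $h^{-2/3}$ cycles, long before the $h^{-1}$ cycles needed for one $e$-fold. Saturation by detuning is familiar from inhomogeneous plasmas \cite{rosenbluth}. Here the detuning is imposed by Einstein's equations.

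{\it Damping of the wave.}
Although there is no runaway, pair creation does remove energy from the wave. We compute this loss to lowest order in $G$ and in the Bogoliubov approximation. Let $\gamma=\exp(h_{ij})$, where $h_{ij}(u)$ is small, tracefree and supported in $[0,L]$, with Fourier transform $\tilde h_{ij}$. The wave carries an energy per unit area \cite{isaacson}
\begin{equation}
\mathcal F=\int\frac{\sigma^2du}{4\pi G}=\int_0^\infty\frac{\Omega^2|\tilde h|^2d\Omega}{32\pi^2G},
\label{fluence}
\end{equation}
where $|\tilde h|^2=\tilde h_{ij}^*\tilde h_{ij}$. The compression $A-1=O(h^2)$ causes no transitions at leading order, and we do not count it as absorption.

Equation \eqref{cpm} gives $|c_-|=\nu W|\tilde h_{ij}(\nu)k_ik_j|/2E^2$. The average of its square over the direction of $\bm k$ is $\Delta^2K^2|\tilde h|^2/16\mu^4w^3\nu^2$. Per unit volume swept, the front crosses $\mu\,ds\,d^2k/(2\pi)^3$ modes, and the labels $(\bm k,s)$ and $(-\bm k,-s)$ describe the same pair. At fixed $s$ we have $d^2k=\pi\,dK=\pi\mu^2w^2\nu\,d\nu/D$. Each pair costs an energy $\nu$, so the energy absorbed per unit volume is
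\begin{equation}
\frac{\Delta^2}{256\pi^2\mu}\int_0^\infty d\nu\,|\tilde h(\nu)|^2\int\frac{K^2\,ds}{wD}.
\end{equation}
Comparison with Eq.~\eqref{fluence} gives the fraction of the energy lost per unit length,
\begin{equation}
\Gamma(\Omega)=\frac{G\Delta^2}{8\mu\Omega^2}\int_{-s_0}^{s_0}\frac{(D-\Delta-\mu^2s^2)^2}{wD}\,ds .
\label{Gamma}
\end{equation}
Here $D=(\Delta^2w+\mu^2\Omega^2w^2)^{1/2}$, and $s_0$ is the unique zero of $K=D-\Delta-\mu^2s^2$ in $(0,1)$.

For $\mu\Omega\ll\Delta$ we have $w\simeq1$, $D\simeq\Delta$ and $K\simeq\mu^2\Omega^2/2\Delta-(\mu^2+\Delta/2)s^2$. For $\Omega\gg\mu$ we have $K\simeq D\simeq\mu\Omega w$. The two limits are, respectively,
\begin{equation}
\Gamma\simeq\frac{G\Omega^3(1-c_s^2)^2}{120\,c_s^3},\qquad \Gamma\simeq\frac{G\Delta^2}{4\Omega}.
\end{equation}
The first contains the factor $(1-c_s^2)^2$ known from graviton decay into dark energy \cite{creminelli18}. The calculation requires $\Omega^2\gg G\rho$. For $c_s\ll1$ this range includes waves on both sides of the Jeans length, and the damping has no threshold there.

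To bound $\Gamma$, let $D_*=(\Delta^2+\mu^2\Omega^2)^{1/2}$. The identity $D^2=w^2D_*^2+w(1-w)\Delta^2$ implies $wD_*\le D\le wD_*+(1-w)\Delta$. Thus $K\le w(D_*-\Delta-\mu^2s^2)$, and the integrand in Eq.~\eqref{Gamma} is at most $(D_*-\Delta-\mu^2s^2)^2/D_*$. Integrating over $\mu^2s^2\le D_*-\Delta$ and setting $x=D_*/\Delta$, we find
\begin{equation}
0<\Gamma\le\frac{2G\Delta^{3/2}}{15}\,\frac{(x-1)^{3/2}}{x(x+1)}<0.101\,\frac{\ell_P^2}{\xi^3},
\label{Gbound}
\end{equation}
where $\ell_P=\sqrt G$ and the maximum lies at $x=(5+\sqrt{33})/2$. The middle expression is attained as $c_s\to0$ at fixed $x$, which is the regime of Ref.~\cite{cetoli}. The damping disappears as $\lambda n_0\to0$, in agreement with the free-field theorem \cite{gibbons}. For $m=1$~eV and $c_s=10^{-3}$, the absorption length exceeds $10^{59}$~m.

Real DM need not be in its ground state. Suppose that the modes have arbitrary occupation numbers $N$ and random phases. For $|s|<1$, stimulated pair creation absorbs an extra energy $\nu\Pi(N_1+N_2)$, where $\Pi=|c_-|^2$. For $s>1$, Goldstone-Higgs conversion with probability $\Pi$ absorbs $\nu\Pi(N_G-N_H)$. In the latter case the mixing angle is given by $\tan2\vartheta=W/D$, and again $|\vartheta'|=W|D'|/2E^2$.

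Since $|K'|\le2\sigma K$, both cases have $\Pi\le(WKS/E^2)^2$ at leading order, with $S=S(L)$. Equation \eqref{lower} then gives
\begin{equation}
\frac{\nu\Pi}{\omega_<S^2}\le\frac{2\Delta^2K^2(E+|s|D)}{E^3(D^2-\Delta^2)}\le\frac{2\Delta}{D+\Delta}\le1 .
\end{equation}
The middle step uses $|s|\Delta\le E$, $E^2\ge D^2-\Delta^2$ and $K\le D-\Delta$. The extra absorbed energy is therefore at most $S^2\varepsilon$, where $\varepsilon$ is the excitation energy crossing the front per unit volume swept. For an isotropic population, $\varepsilon$ is the energy density of the excitations. The Cauchy-Schwarz inequality and Eq.~\eqref{fluence} give $S^2\le4\pi GL\mathcal F$. The extra fractional loss per unit length is thus bounded by
\begin{equation}
\Gamma_{\rm exc}\le4\pi GL\varepsilon ,
\end{equation}
whatever the spectra of the pulse and of the excitations. If $L$ and the distance travelled are both shorter than the dynamical length $(4\pi G\rho)^{-1/2}$, the extra fraction absorbed is below $\varepsilon/\rho$, which is small for cold DM.

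{\it Conclusions.}
We have determined how much a plane gravitational wave can excite a relativistic, self-interacting condensate. At linear order, with self-gravity included, the wave is undamped and the Jeans mode grows independently of it. At nonlinear order, the broken $U(1)$ symmetry does produce a $\mathcal{PT}$-symmetric gain and loss, together with a nonzero absorption. In this respect the picture of Ref.~\cite{bastos} survives. However, the shear that pumps the condensate also focuses it. This limits the gain by the sharp factor in Eq.~\eqref{main} and stops a monochromatic resonance at order $h^{1/3}$. The remaining absorption is weak and gives no support to the idea that a cold condensate erases primordial waves.

Our nonlinear results concern plane waves and an untrapped test condensate, before the focus and over times short compared with its own dynamical time. They do not exclude resonance in a trapped laboratory BEC, whose density is held fixed by other forces. Whether a bound like Eq.~\eqref{main} holds for the fully coupled KGE equations, or for waves arriving from many directions, remains open.

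\end{document}
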